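\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\divi}{div}

\title{Non-vanishing of {P}oincar\'e series of every index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Poincar\'e's vanishing problem with no restriction on the index.
For a congruence subgroup, and any multiplier system of real weight other than the finitely many of congruence type, we prove that no Poincar\'e series of sufficiently large weight vanishes identically.
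For the trivial multiplier system, we prove that every cofinite Fuchsian group with cusps has a subgroup of finite index on which no Poincar\'e series vanishes, whatever the cusp, the index and the even weight $k\geq 4$.
All noncongruence Fermat groups have this property.
The proofs are $p$-adic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma\subset \SL(\RR)$ be a lattice which contains $-I$ and has a cusp of width $h$ at $i\infty$, so that the stabilizer of this cusp is
$$
\Gamma_\infty=\pm\langle T^h\rangle,\qquad T^h=\begin{pmatrix}1&h\\0&1\end{pmatrix}.
$$
Write $e(z)=e^{2\pi iz}$, and $j(\gamma,z)=cz+d$ if $(c,d)$ is the bottom row of $\gamma$.
A multiplier system of weight $k\in\RR$ is a map $v$ from $\Gamma$ to the unit circle such that $v(\gamma)j(\gamma,z)^k$ is a cocycle, equal to $1$ at $\gamma=-I$.
The same $v$ is then a multiplier system for all weights in $k+2\ZZ$, and we call these weights admissible.
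Define $\alpha\in(-1,0]$ by $v(T^h)=e(\alpha)$.
For admissible $k>2$ and an integer $m\geq1$, the Poincar\'e series of weight $k$ and index $m$ is
$$
P_{k,m,\Gamma,v}(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\overline{v(\gamma)}\,j(\gamma,z)^{-k}\,e\left(\frac{(m+\alpha)\gamma z}{h}\right).
$$
We omit $v$ when it is trivial. The series at other cusps are defined by conjugation.

The question of which of these series are identically zero was raised by Poincar\'e \cite[p.~249]{Poi}, and is one of the problems listed by Iwaniec \cite[Chapter 3]{Iwa}.
For $\Gamma=\SL(\ZZ)$, $v=1$ and $k=12$ it is Lehmer's question on the vanishing of $\tau(m)$ \cite{Lehmer}.

The known results for an individual series of large weight require the index to be small in terms of $k$.
Rankin \cite{Ran} proved non-vanishing on $\SL(\ZZ)$ for $m\leq k^{2-o(1)}$.
Lehner \cite{Lehner} obtained a shorter range for general Fuchsian groups, and Mozzochi \cite{Moz} treated $\Gamma_0(N)$.
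Kimmel \cite{Kim} reached $m\leq (k-1)^2N^2/16\pi^2$ for square-free $N$ and $k\gg_N1$, and Andersen, Donahey and Ellingford \cite{ADE} made this explicit.
Carmichael and Kimmel \cite{CK} allowed $m\leq k^{3-\epsilon}$ for almost all $k$.
These arguments estimate sums of Kloosterman sums and Bessel functions, and in a given weight they cover finitely many indices.

Here we prove non-vanishing for all indices at once.
On a congruence subgroup we do so in large weight for every multiplier system outside an explicit finite set.
For the trivial multiplier system we do so in every even weight $k\geq4$, on a suitable subgroup of finite index in any lattice with cusps.
The trivial multiplier system on a congruence subgroup belongs to the excluded finite set, so Lehmer's question remains open.

The idea is that outside the congruence case, Fourier coefficients grow exponentially for some $p$-adic absolute value.
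A differential equation of first order forces this growth to be regular: among the first $m$ coefficients, a largest one occurs at bounded distance from the $m$-th.
Multiplication by a suitable modular form moves it to the $m$-th place, where nothing can cancel it.

\subsection*{Notations}
All lattices contain $-I$. We put $q=e(z/h)$ and $\theta=q\,d/dq$.
The coefficients of a power series $F$ are denoted by $F_0,F_1,\dots$.

The space of cusp forms of weight $k$ and multiplier system $v$ is $S_k(\Gamma,v)$. For $f$ in this space we write
$$
f=\sum_{m\geq1}a_m(f)q^{m+\alpha},\qquad \tilde f=q^{-1-\alpha}f\in\CC[[q]].
$$
As usual, $\eta$ is Dedekind's function, $\Delta=\eta^{24}$, and $E_2=\frac1{2\pi i}\Delta'/\Delta$.
Real powers of $\eta$ are defined by a fixed holomorphic logarithm.

\section{Main results}

Let $\Gamma\subset\SL(\ZZ)$ be a congruence subgroup.
We say that a multiplier system $v$ of weight $k$ is \emph{of congruence type} if $2k\in\ZZ$ and $v$ agrees with the multiplier system of $\eta^{2k}$ on some principal congruence subgroup $\Gamma(M)\subset\Gamma$.

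\begin{theorem}\label{thm-mult}
Let $\Gamma$ be a congruence subgroup, and let $v$ be a multiplier system of real weight on $\Gamma$ which is not of congruence type.
Then there is a $k_0=k_0(\Gamma,v)$ such that
$$
P_{k,m,\Gamma,v}\not\equiv0\qquad\text{for all admissible }k\geq k_0\text{ and all }m\geq1.
$$
\end{theorem}

If $\Gamma$ has genus $g$ and $t$ cusps, its multiplier systems form a compact group of dimension $2g+t$, and those of even weight form a subgroup of dimension $2g+t-1$.
Only finitely many are of congruence type, since an open subgroup of $\SL(\widehat\ZZ)$ has finite abelianization.
So for each $\Gamma_0(N)$, the vanishing problem in large weight is settled for all but finitely many multiplier systems.

Characters of finite order give a statement about groups.

\begin{corollary}\label{cor-groups}
Let $\Gamma'\subset\SL(\ZZ)$ have finite index, and let $\Gamma$ be the smallest congruence subgroup containing it.
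Suppose that $\Gamma'$ is normal in $\Gamma$ with abelian quotient, and put $n=[\Gamma_\infty:\Gamma'_\infty]$.
Then for all sufficiently large even $k$ and all $m\geq1$ we have $P_{k,m,\Gamma'}\not\equiv0$, except possibly when $\Gamma=\Gamma_\infty\Gamma'$ and $n\mid m$.
\end{corollary}

In the excepted case $P_{k,m,\Gamma'}$ is, term by term, the series $P_{k,m/n,\Gamma}$ of the congruence group.

For some groups the restriction on the weight can also be removed.
Given a lattice $\Gamma$, let $\Gamma[n]$ be the subgroup generated by $-I$, the commutators and the $n$-th powers.
The Fermat group $\Phi(n)=\Gamma(2)[n]$ uniformizes the Fermat curve of degree $n$. It is normal in $\SL(\ZZ)$, and it is a congruence subgroup exactly when $n\mid 8$ (see \cite[\S1]{CDT}).

\begin{theorem}\label{thm-fermat}
If $n\nmid 8$, then $P_{k,m,\Phi(n)}\not\equiv0$ for all even $k\geq4$ and all $m\geq1$.
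\end{theorem}

We are not aware of an earlier explicit lattice with this property.
Such lattices exist in every commensurability class with cusps, arithmetic or not.

\begin{theorem}\label{thm-virtual}
Let $\Gamma\subset\SL(\RR)$ be a lattice with no elliptic elements and at least three cusps.
Then for every sufficiently large prime $p$, the Poincar\'e series of $\Gamma[p]$ are non-zero at every cusp, for all even $k\geq4$ and all $m\geq1$.
In particular, every lattice with a cusp has a normal subgroup of finite index with this property.
\end{theorem}

Finally, for the non-arithmetic Hecke groups $G_n$, generated by $z\mapsto-1/z$ and $z\mapsto z+2\cos(\pi/n)$, the method leaves out only the multiples of one very large integer.

\begin{theorem}\label{thm-hecke}
Let $n=5$ or $n\geq7$, and let $k\geq4$ be even. If $P_{k,m,G_n}\equiv0$, then $m$ is divisible by every prime $p$ such that
$$
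n<p\leq \left\lfloor\frac k4\right\rfloor-\frac k{2n},\qquad p\not\equiv\pm1\pmod n .
$$
\end{theorem}

Thus, for large $k$, we have $P_{k,m,G_n}\not\equiv0$ for all prime powers $m$ and for all $m\leq e^{ck}$, with $c=c(n)>0$. This should be compared with Lehner's polynomial range \cite{Lehner}.

The closest precedent for our method concerns $\eta^r$ with $r\notin\ZZ$, where denominators and congruences are known to prevent the vanishing of coefficients for many $r$; see Heim and Neuhauser \cite{HN} and their references.
Kurth and Long \cite{KL} used $p$-adic valuations of roots of modular forms to prove that denominators are unbounded for certain character groups.
The non-integrality behind Theorem~\ref{thm-hecke} was studied by Movasati and Shokri \cite{MS}, following Dwork.

\section{Preliminary lemmas}

\subsection{Fourier coefficients}

Petersson's formula says that $\langle f,P_{k,m,\Gamma,v}\rangle$ is a positive multiple of $a_m(f)$ for $f\in S_k(\Gamma,v)$ \cite[Chapter 3]{Iwa}. Hence
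\begin{equation}\label{eq-pet}
P_{k,m,\Gamma,v}\not\equiv0\iff a_m(f)\neq0\text{ for some }f\in S_k(\Gamma,v).
\end{equation}

The space $S_k(\Gamma,v)$ consists of the sections of a line bundle on the compactification $X$ of $\Gamma\backslash\HH$, whose degree tends to infinity with $k$.
By Riemann--Roch, for each $i\geq0$ and all large admissible $k$ it contains a form with
\begin{equation}\label{eq-RR}
\tilde f=q^i+O(q^{i+1}).
\end{equation}

We also use that, in even weight, $S_k(\Gamma(M))$ has a basis with integer Fourier coefficients \cite[Theorem 3.52]{Shi}.

\subsection{$p$-adic power series}

By a \emph{$p$-adic absolute value on $\CC$} we mean the pullback of the absolute value of $\CC_p$ under a field isomorphism $\CC\to\CC_p$. We write it as $|\cdot|$, with $|p|=1/p$. Its valuation ring $\OO$ has residue field $\overline{\FF}_p$.
Every embedding of a countable subfield of $\CC$ into $\CC_p$ extends to such an isomorphism.

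\begin{lemma}\label{lem-places}
Let $A\subset\CC$ be a finitely generated ring. After replacing $A$ by $A[1/N]$ for a suitable $N\geq1$, the following holds.
Every prime $p\nmid N$ lies in a maximal ideal of $A$, and every maximal ideal $\mm\ni p$ is $\{a\in A:|a|<1\}$ for some $p$-adic absolute value with $A\subset\OO$.
\end{lemma}

\begin{proof}
By Noether normalization we may assume that $A$ is finite over a polynomial ring $A_0=\ZZ[1/N][t_1,\dots,t_s]$. This gives the first claim.
Embed $A/\mm$ in $\overline\FF_p$, lift the images of the $t_i$ to algebraically independent integers of $\CC_p$, and extend to an isomorphism $\CC\to\CC_p$.
This defines a prime above $\mm\cap A_0$ in the integral closure of $A_0$ in $\CC$.
All such primes are conjugate, since $A_0$ is normal. After composing with an automorphism of $\CC$ we obtain one above $\mm$.
\end{proof}

Fix a $p$-adic absolute value. For $r>0$ and $F\in\CC[[q]]$ put $|F|_r=\sup_j|F_j|r^j$, and let $R_r$ be the ring of series with $|F_j|r^j\to0$.
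For $r\in p^\QQ$ we recall the following standard facts.
The norm $|\cdot|_r$ is multiplicative on $R_r$.
Every non-zero ideal of $R_r$ is generated by a polynomial whose roots lie in the disc $|q|\leq r$.
If $F\in R_r$ has no zero in this disc, then $|F|_r=|F_0|$.

All our non-vanishing results come from the next lemma. The operators $\frac1{s!}(d/dq)^s$ which appear in it are the usual tool for measuring radii of convergence of $p$-adic differential equations \cite{DGS}.

\begin{lemma}\label{lem-window}
Let $F\in1+q\CC[[q]]$, let $s\geq1$, and put
$$
B=\frac{q^sF^{(s)}}{s!\,F}=F_sq^s+O(q^{s+1}).
$$
Suppose that $B\in R_r$ and $|B|_r\geq1$, and let $d$ be the largest index with $|B_d|r^d=|B|_r$.
Let $\psi_0,\dots,\psi_{d-1}$ be power series with $|\psi_i-q^i|_r<r^i$.
Then for every $n\geq0$ there is an $i<d$ such that the coefficient of $q^n$ in $\psi_iF$ is non-zero.
\end{lemma}

\begin{proof}
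Put $w_j=|F_j|r^j$, and let $l$ be the largest index in $[0,n]$ at which $\max_{j\leq n}w_j$ is attained. Note that $w_l\geq w_0=1$ and $d\geq s\geq1$.

Suppose that $l+d\leq n$. Comparing coefficients in $q^sF^{(s)}/s!=BF$ gives
$$
\binom{l+d}{s}F_{l+d}=\sum_{j=0}^{l+d}B_jF_{l+d-j}.
$$
We measure each term by its absolute value times $r^{l+d}$.
The term $j=d$ has size $|B|_rw_l$.
The terms with $j<d$ are strictly smaller by the choice of $l$, and those with $j>d$ are strictly smaller by the choice of $d$.
So the right side has size $|B|_rw_l\geq w_l$.
The left side has size at most $w_{l+d}<w_l$, because the binomial coefficient is an integer. This is a contradiction.

Therefore $i=n-l<d$. The coefficient of $q^n$ in $q^iF$ is $F_l$. The coefficient of $q^n$ in $(\psi_i-q^i)F$ has absolute value at most
$$
r^{-n}|\psi_i-q^i|_r\,w_l<r^{i-n}w_l=|F_l|,
$$
so the sum of the two is non-zero.
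\end{proof}

Since $F^{(s)}/F$ is a polynomial over $\ZZ$ in $F'/F$ and its derivatives, the hypothesis $B\in R_r$ holds whenever $F'/F\in R_r$. The hypothesis $|B|_r\geq1$ holds whenever $|F_s|r^s\geq1$. For $s=1$ we have $B=\theta F/F$.

For a general lattice we need a crude bound on the local parameter at a cusp.

\begin{lemma}\label{lem-parameter}
Let $x=q+O(q^2)$ and $y=(\theta x/x)^{1/2}=1+O(q)$. Suppose that
$$
\left(x\frac d{dx}\right)^2y=Q(x)\,y,\qquad Q\in x\OO[[x]].
$$
Then $x/q$, as a series in $q$, satisfies $|x/q|_\rho\leq1$ with $\rho=p^{-3/(p-1)}$.
\end{lemma}

\begin{proof}
We first expand in powers of $x$. From $n^2y_n=\sum_{j\geq1}Q_jy_{n-j}$ we get $|y_n|\leq|n!|^{-2}\leq p^{2n/(p-1)}$.
The last bound then also holds for the coefficients $b_n$ of $y^{-2}$.
Write $q/x=\sum\epsilon_nx^n$. As $x\frac d{dx}\log q=y^{-2}$, we have $n\epsilon_n=\sum_{j\geq1}b_j\epsilon_{n-j}$, and so
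$$
|\epsilon_n|\leq p^{2n/(p-1)}|n!|^{-1}\leq\rho^{-n}.
$$
After rescaling both variables by a number of absolute value $\rho$, this says that $q\in x+x^2\OO[[x]]$. The inverse series then has coefficients in $\OO$ as well.
\end{proof}

\subsection{Arithmetic criteria}

The three results below are needed only for Theorem~\ref{thm-mult}. The first is the unbounded denominators theorem of Calegari, Dimitrov and Tang.

\begin{lemma}\label{lem-CDT}
Let $f$ be a holomorphic modular form of integral weight for a subgroup of finite index in $\SL(\ZZ)$. If its Fourier coefficients lie in a number field and have bounded denominators, then $f$ is modular for a congruence subgroup.
\end{lemma}

\begin{proof}
This is \cite[Theorem 1.0.1 and Remark 6.3.1]{CDT}.
\end{proof}

Let $\mathcal C$ be the Cartier operator on the differentials of a curve over a perfect field of characteristic $p$.
It is additive, satisfies $\mathcal C(a^p\omega)=a\,\mathcal C(\omega)$, and fixes every $du/u$.
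It preserves the differentials with at most simple poles along a given reduced divisor, and it commutes with expansion in a formal parameter.
The second result is Grothendieck's $p$-curvature conjecture in rank one.

\begin{lemma}\label{lem-chud}
Let $\omega$ be a differential with simple poles on a smooth projective complex curve $X$.
Suppose that $X$, $\omega$ and the poles have a model over a finitely generated ring $A\subset\CC$, and that $\mathcal C\omega=\omega$ modulo every maximal ideal of $A$.
Then $n\omega=du/u$ for some $n\geq1$ and $u\in\CC(X)^\times$.
\end{lemma}

\begin{proof}
When $A$ lies in a number field this is a theorem of D. and G. Chudnovsky \cite{CC}; see also \cite[\S2.4]{Bos}.
In general, consider a small ball in the complex manifold of homomorphisms $A\to\CC$ around the inclusion, which is a smooth point.
The periods of $\omega$ on the complement of its poles are holomorphic functions on this ball.
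By the number field case they lie in $2\pi i\QQ$ at the algebraic points, which are dense.
They are therefore purely imaginary, hence constant, hence in $2\pi i\QQ$.
We take $u=\exp(n\int\omega)$ with $n$ a common denominator.
\end{proof}

The third result is Moore's computation of the metaplectic kernel. Let $\mathbb A=\RR\times\mathbb A_f$ be the adeles of $\QQ$.

\begin{lemma}\label{lem-moore}
A topological central extension of $\SL(\mathbb A)$ by the circle group which splits over $\SL(\QQ)$ has order at most $2$.
\end{lemma}

\begin{proof}
See \cite{Moo}, or the main theorem of \cite{PR}.
\end{proof}

\section{Proofs of main results}

Theorem~\ref{thm-mult} follows at once from the next two propositions. In both of them $\Gamma$ is a congruence subgroup, $v$ is a multiplier system on $\Gamma$, and $S$ is the union of the spaces $S_k(\Gamma,v)$ over all admissible $k$.

\begin{proposition}\label{prop-local}
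Suppose that for some $f\in S$ and some $p$-adic absolute value on $\CC$, the radius of convergence of $\tilde f$ is less than $1$.
Then $P_{k,m,\Gamma,v}\not\equiv0$ for all sufficiently large admissible $k$ and all $m\geq1$.
\end{proposition}

\begin{proof}
Choose $r\in p^\QQ$ with $r<1$ and $|\tilde f|_r=\infty$. Put $R=R_r$, and let $R^\circ\subset R$ be the subring of series in $q^h=e(z)$.
Cusp forms on $\Gamma$ with trivial multiplier system are linear combinations of series with integer coefficients, so they lie in $R$.

Let $L\subset\CC[[q]]$ be the $R^\circ$-module generated by the series $\tilde g$ with $g\in S$.
If $g\in S_k(\Gamma,v)$, then the Serre derivative $\theta g-\frac{hk}{12}E_2g$ lies in $S_{k+2}(\Gamma,v)$. Since $E_2\in R^\circ$, it follows that $\theta L\subset L$.

Fix a non-zero cusp form $g^*$ with multiplier system $\overline v$.
For $g\in S$ the product $gg^*$ has trivial multiplier system, so $\tilde g\tilde g^*\in R$.
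Hence $\tilde g^*\cdot RL$ is an ideal of $R$, and
$$
RL=RF\qquad\text{for some }F\in\CC[[q]].
$$
By \eqref{eq-RR} we have $F_0\neq0$, and we normalize $F_0=1$.
As $RF$ is stable under $\theta$, we have $F'/F\in R$.
As $\tilde f\in RF$, we have $|F|_r=\infty$, so $|F_s|r^s\geq1$ for some $s\geq1$.
Thus Lemma~\ref{lem-window} applies to $F$, with a certain $d$. It remains to find the series $\psi_i$.

We claim that $L=RF$.
The module $RF$ is free over $R^\circ$ with basis $F,qF,\dots,q^{h-1}F$.
Express in this basis $h$ elements of $L$ as in \eqref{eq-RR}, with $i=0,\dots,h-1$. The resulting matrix is unipotent at $q=0$.
Its determinant lies in the annihilator $I\subset R^\circ$ of $RF/L$.
So $I$ is generated by a polynomial $a(q^h)$ whose roots lie in $0<|q|\leq r$.
Both $L$ and $RF$ are stable under $\theta$, hence so is $I$, and $a$ divides $\theta a$.
This is impossible if $a$ has a non-zero root in the disc. Therefore $I=R^\circ$, as claimed.

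For each $i<d$ we can now write
$$
q^iF=\sum_\nu b_{i\nu}\tilde g_\nu,\qquad b_{i\nu}\in R^\circ,\quad g_\nu\in S_{k_\nu}(\Gamma,v),
$$
with finitely many terms.
For even $l$ let $D_l=\dim M_l(\SL(\ZZ))$. This space has a basis with integer coefficients of the shape $q^{hj}+O(q^{hD_l})$, $0\leq j<D_l$.
Since $r<1$ and $D_l\to\infty$, every $b\in R^\circ$ is the limit in $|\cdot|_r$ of forms $b^{[l]}\in M_l(\SL(\ZZ))$ as $l\to\infty$ through all even integers.
For large admissible $k$ put
$$
f_i=\sum_\nu b_{i\nu}^{[k-k_\nu]}g_\nu\in S_k(\Gamma,v),\qquad \psi_i=\tilde f_i/F.
$$
Then
$$
|\psi_i-q^i|_r\leq\max_\nu\big|b_{i\nu}^{[k-k_\nu]}-b_{i\nu}\big|_r\,|\tilde g_\nu/F|_r ,
$$
which is less than $r^i$ for all $i<d$ once $k$ is large enough. This condition on $k$ does not involve $m$.
By Lemma~\ref{lem-window}, for each $m\geq1$ some $a_m(f_i)$ is non-zero, and \eqref{eq-pet} completes the proof.
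\end{proof}

\begin{proposition}\label{prop-global}
Suppose that for every $f\in S$, every prime $p$ and every $p$-adic absolute value on $\CC$, the radius of convergence of $\tilde f$ is at least $1$. Then $v$ is of congruence type.
\end{proposition}

\begin{proof}
Fix a large admissible $k$. Let $\chi$ be the character of $\Gamma$ obtained by dividing $v$ by the multiplier system of $\eta^{2k}$.

\emph{Step 1: $k$ is rational and $\chi$ has finite order.}
Take $f\in S_k(\Gamma,v)$ with $a_1(f)=1$. The function $w=f/\eta^{2k}$ transforms by $\chi$, so
\begin{equation}\label{eq-omega}
\omega=\frac{dw}w=\frac{d\tilde f}{\tilde f}+\beta\frac{dq}q-\kappa\frac{d\Delta}{\Delta},
\qquad \beta=1+\alpha,\quad\kappa=\frac k{12},
\end{equation}
is a differential on $X$ with simple poles.
Let $D$ be a reduced divisor containing these poles and $i\infty$, and let $\omega_1,\dots,\omega_s$ be a basis of $H^0(X,\Omega^1(D))$.
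We have $d\Delta/\Delta=hE_2\,dq/q$, and no non-zero combination of $1$ and $E_2$ transforms with weight $2$ under $\Gamma$.
Hence the $q$-expansions of
\begin{equation}\label{eq-indep}
\omega_1,\ \dots,\ \omega_s,\quad dq/q,\quad d\Delta/\Delta
\end{equation}
are linearly independent. Fix a non-zero minor of size $s+2$ of their matrix of coefficients.

Choose a finitely generated ring $A\subset\CC$ as in Lemma~\ref{lem-places}, large enough that the following hold:
\begin{itemize}
\item $X$ has a smooth projective model over $A$, on which $D$ is a disjoint union of sections;
\item the $\omega_j$ give a basis of $H^0(\Omega^1(D))$ on every fibre, and $\omega\in\sum A\omega_j$;
\item $A$ contains $\beta$, $\kappa$ and the inverse of the chosen minor;
\item $q$ is a formal parameter along the section $i\infty$.
\end{itemize}
The last condition can be met because a function on $X$ with a simple zero at $i\infty$ is a quotient of two cusp forms, so that its $q$-expansion has coefficients in a finitely generated ring.
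By \eqref{eq-omega} we then have $\tilde f'/\tilde f\in A[[q]]$.

Let $\mm$ be a maximal ideal of $A$, with an absolute value given by Lemma~\ref{lem-places}.
Both $\tilde f$ and $\tilde f'/\tilde f$ converge on $|q|<1$, so $\tilde f$ has no zero there.
Hence $|\tilde f|_r=1$ for all $r<1$, that is, $\tilde f\in1+q\OO[[q]]$.
We may therefore reduce \eqref{eq-omega} term by term, and the first term stays logarithmic. Over $\overline\FF_p$ we get
$$
\mathcal C\omega-\omega=(\beta^{1/p}-\beta)\frac{dq}q-(\kappa^{1/p}-\kappa)\frac{d\Delta}\Delta .
$$
The left side is a combination of the $\omega_j$, and the differentials \eqref{eq-indep} remain independent modulo $\mm$.
So $\mathcal C\omega=\omega$ and $\kappa^p=\kappa$ modulo $\mm$.
Lemma~\ref{lem-chud}, applied to $\omega$, shows that a power of $w$ is a function on $X$, so $\chi$ has finite order.
Applied to $\kappa\,dx/x$ on $\mathbb P^1$, it shows that $k\in\QQ$.

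\emph{Step 2: some form has bounded denominators.}
Choose $n\geq1$ with $\chi^n=1$ and $nk\in12\ZZ$.
The functions $f/\eta^{2k}$, for $f\in S_k(\Gamma,v)$, form the $\chi$-eigenspace in the Riemann--Roch space of a cuspidal divisor on the modular curve of $\ker\chi$.
That curve, its map to the $j$-line, its cusps and the action of $\Gamma$ are defined over $\overline\QQ$.
The eigenspace therefore has a basis of functions algebraic over $\QQ(j)$, and we can choose $f\neq0$ with coefficients in a number field $K$.

The form $f^n$ has trivial multiplier system on $\Gamma$, so $C\tilde f^n$ has integral coefficients for some integer $C\geq1$.
At any finite place of $K$, and for $r<1$ in $p^\QQ$, we have $\tilde f\in R_r$ and thus
$$
|\tilde f|_r^n=|\tilde f^n|_r\leq|C|^{-1}.
$$
Letting $r\to1$ shows that $C\tilde f$ has integral coefficients.

\emph{Step 3: $2k$ is an integer.}
Let $\mathcal F$ be the field of modular functions for all congruence subgroups.
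Let $\sigma\in\SL(\QQ)$ be upper triangular.
Then $f(\sigma z)f(z)^{n-1}$ is a form of weight $nk$ on $\Gamma\cap\sigma^{-1}\Gamma\sigma$, with a character of order dividing $n$.
Its coefficients lie in a number field and have bounded denominators.
By Lemma~\ref{lem-CDT} it is a congruence form, and dividing by $f^n$ gives
\begin{equation}\label{eq-ratio}
f(\sigma z)/f(z)\in\mathcal F^\times.
\end{equation}

Let $\widetilde G$ be the Lie group of pairs $\tilde\sigma=(\sigma,\phi)$, where $\sigma\in\SL(\RR)$ and $\phi$ is a holomorphic function on $\HH$ with $\phi^n=j(\sigma,\cdot)^{nk}$.
It is a central extension of $\SL(\RR)$ by the group $\mu_n$ of $n$-th roots of unity, and acts by $(f|\tilde\sigma)(z)=\phi(z)^{-1}f(\sigma z)$.
Let $E\subset\widetilde G$ be the preimage of $\SL(\QQ)$.
The elements $\tilde\sigma\in E$ with $f|\tilde\sigma\in\mathcal F^\times f$ form a subgroup.
It contains the preimage of $\Gamma$ and, by \eqref{eq-ratio}, that of the upper triangular group, which is a maximal subgroup of $\SL(\QQ)$. So it is all of $E$.

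For $\Gamma(M)\subset\Gamma$, let $U_M\subset E$ consist of the elements above $\Gamma(M)$ which fix $f$. It maps isomorphically onto $\Gamma(M)$.
For $\tilde\sigma\in E$, the conjugate $\tilde\sigma^{-1}U_M\tilde\sigma$ consists of the elements above $\sigma^{-1}\Gamma(M)\sigma$ which fix $f|\tilde\sigma$.
Since $f|\tilde\sigma\in\mathcal F^\times f$, this conjugate contains some $U_{M'}$.
Thus the $U_M$ define a group topology on $E$. By strong approximation, the completion $\widehat E$ is a central extension of $\SL(\mathbb A_f)$ by $\mu_n$.
It follows that
$$
(\widetilde G\times\widehat E)\big/\{(\zeta,\zeta):\zeta\in\mu_n\}
$$
is a central extension of $\SL(\mathbb A)$ by $\mu_n$. Its restriction to $\SL(\RR)$ is $\widetilde G$, and the diagonal image of $E$ splits it over $\SL(\QQ)$.

By Lemma~\ref{lem-moore}, the character $\zeta\mapsto\zeta^2$ of $\mu_n$ extends to a continuous character of $\widetilde G$.
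Such a character is trivial on the identity component, which is semisimple.
Lifting a full rotation in $\mathrm{SO}(2)$ shows that this component contains $e(k)\in\mu_n$. Hence $e(2k)=1$.

\emph{Step 4: conclusion.}
Since $2k\in\ZZ$, the form $f\eta^{-2k}\Delta^l$ has bounded denominators. For large $l$ it is holomorphic, of weight $12l$ and character $\chi$.
By Lemma~\ref{lem-CDT}, $\chi$ is trivial on some $\Gamma(M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-groups}]
Let $h$ be the width of $i\infty$ for $\Gamma$. The image of $T^h$ in $\Gamma/\Gamma'$ has order $n$.
Outside the excepted case there is a non-trivial character $\chi$ of $\Gamma/\Gamma'$ with $\chi(T^h)=e(m/n)$.
By the minimality of $\Gamma$, it is not of congruence type.
By Theorem~\ref{thm-mult} and \eqref{eq-pet}, for even $k\geq k_0(\Gamma,\chi)$ some form in $S_k(\Gamma,\chi)\subset S_k(\Gamma')$ has a non-zero coefficient at $e(mz/nh)$.
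There are finitely many $\chi$, and \eqref{eq-pet} for $\Gamma'$ gives the result.
\end{proof}

For the Fermat groups we can write the required forms down.

\begin{proof}[Proof of Theorem~\ref{thm-fermat}]
Here $q=e(z/2)$. Put $\Theta=\sum_{j\in\ZZ}q^{j^2}$, and let $\lambda=16q-128q^2+\cdots$ be Legendre's function.
The form $\Theta^4\in M_2(\Gamma(2))$ has a simple zero at the cusp where $\lambda$ has its simple pole.
Hence, for $1\leq a\leq n$ and $1\leq b<n$,
$$
f_{a,b}=(\lambda/16)^{a/n}(1-\lambda)^{b/n}\Theta^{2k}=q^{a/n}F,\qquad F\in1+q\QQ[[q]],
$$
lies in $S_k(\Phi(n))$.
The cusp $i\infty$ of $\Phi(n)$ has width $2n$. By \eqref{eq-pet} we must show that for each $a$ and each $l\geq0$, some cusp form has a non-zero coefficient at $q^{a/n+l}$.

The classical identities $\theta\log\lambda=\Theta(-q)^4$ and
$$
1-\lambda=\prod_{j\text{ odd}}\left(\frac{1-q^j}{1+q^j}\right)^8
$$
give
$$
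c:=\frac{\theta F}F=\frac{8a}nU+\frac{16b}nV+4kW,
$$
where $U=-q+3q^2+\cdots$, $V=-q+O(q^3)$ and $W=q+\cdots$ lie in $\ZZ[[q]]$. In particular $c_1=-8(a+2b)/n+4k$.

If $n$ has an odd prime factor $p$, choose $b\in\{1,2\}$ with $p\nmid a+2b$.
Otherwise $16\mid n$, and we take $p=2$ and choose $b\in\{1,2\}$ with $4\nmid a+2b$.
In both cases $|c_j|\leq|c_1|$ for all $j$. Moreover $|c_1|>1$, unless $n=16$ and $a$ is even.
When $|c_1|>1$, Lemma~\ref{lem-window} applies with $s=d=1$, $r=|c_1|^{-1}$ and $\psi_0=1$. So no coefficient of $F$ vanishes.

Suppose that $n=16$ and $a$ is even, and now take $b=1$. Then $c\in\ZZ[[q]]$ and
$$
2F_2=c_2+c_1^2\equiv c_1+c_2\equiv a-1\equiv1\pmod 2.
$$
So for $s=2$ we have $B\in\frac12q^2\ZZ[[q]]$ and $|B_2|=2$, and Lemma~\ref{lem-window} applies with $r=2^{-1/2}$ and $d=2$.
We take $\psi_0=1$ and
$$
\psi_1=\tfrac12\big(1-(1-\lambda)^{1/8}\big)\in q+q^2\ZZ[[q]].
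$$
These correspond to the cusp forms $f_{a,1}$ and $\frac12(f_{a,1}-f_{a,3})$, which finishes the proof.
\end{proof}

For a general lattice, $p$-torsion points of the Jacobian take the place of the units $\lambda$ and $1-\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm-virtual}]
Let $X$ have genus $g$ and cusps $P_1,\dots,P_t$, and put $\mathcal L=\Omega^1_X(P_1+\dots+P_t)$.
We identify sections of $\mathcal L^{k/2}$ with forms of weight $k$.
Since $\Gamma[p]$ is normal in $\Gamma$, it suffices to treat one cusp above each $P_j$.
After conjugating and renumbering, this cusp is $i\infty$, it lies above $P=P_1$, and it has width $1$ for $\Gamma$. Its width for $\Gamma[p]$ is then $p$.
We keep $q=e(z)$ and fix $1\leq a\leq p$. For each $l\geq0$ we need a form in $S_k(\Gamma[p])$ with a non-zero coefficient at $q^{a/p+l}$.

\emph{Step 1: a model.}
Choose $x\in\CC(X)$ with $x=q+O(q^2)$. Then $Y=\theta x/x$ is a meromorphic form of weight $2$, and $y=Y^{1/2}$ satisfies the equation of Lemma~\ref{lem-parameter} with
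$$
Q=\frac{2Y\theta^2Y-3(\theta Y)^2}{4Y^4}.
$$
The numerator is a Rankin--Cohen bracket of weight $8$, so $Q$ is a function on $X$. It vanishes at $P$.

Choose a finitely generated ring $A\subset\CC$ over which $X$ has a smooth projective model, such that the cusps are disjoint sections, $x$ is a formal parameter along $P$, $Q\in xA[[x]]$, and the coefficients of $x/q$ up to $q^{2g+1}$ lie in $A$.
By Lemma~\ref{lem-places}, for all large $p$ there is a $p$-adic absolute value with $A\subset\OO$. We also require
\begin{equation}\label{eq-plarge}
p>3(2g+1)(2g+2)+1.
\end{equation}
From now on we work with the model over $\OO$, and a bar denotes reduction to its special fibre.

Let $\rho=p^{-3/(p-1)}$, and let $\mathcal B$ be the ring of series in $q$ with $|\cdot|_\rho\leq1$.
It is stable under $\theta$, and its elements with constant term in $\OO^\times$ are units.
By Lemma~\ref{lem-parameter} it contains $x/q$, and hence also $Y$ and $\OO[[x]]$.

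\emph{Step 2: a $p$-th root.}
The Jacobian of $X$ is divisible. So for any integers $a_j$ with $p\mid\sum a_j$, there is a $u\in\CC(X)^\times$ with $\divi u\equiv\sum a_jP_j\pmod p$.
We scale $u$ so that it has a non-zero reduction $\bar u$. The divisor of $u$ on the model is then the closure of $\divi u$, and $d\bar u/\bar u$ is a section of $\overline{\mathcal L}$ with residue $a_j$ at $P_j$.

Apply this to the divisors $P_j-P_2$ with $3\leq j\leq t$.
We obtain $t-2$ sections of $\overline{\mathcal L}$ which vanish at $P$, and their residues show that they are linearly independent.
The orders at $P$ of their non-zero combinations take $t-2$ distinct values between $1$ and $\deg\mathcal L=2g-2+t$.
So one of these sections, say $d\bar u_*/\bar u_*$, vanishes at $P$ to an exact order $\nu$ with
$$
1\leq\nu\leq2g+1.
$$
Let $u_0$ correspond to $a(P_1-P_2)$.
By the choice of $A$, a section of $\overline{\mathcal L}$ has a well-defined coefficient at $q^\nu\,dq/q$.
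For at least one of $u=u_0u_*$ and $u=u_0u_*^2$, this coefficient of $d\bar u/\bar u$ is non-zero. We fix such a $u$ and write
$$
\divi u=\sum_{j=1}^ta_jP_j-pE,\qquad 1\leq a_j\leq p,\quad a_1=a.
$$
One of the $a_j$ is $1$ or $2$, so $\deg E\leq t-1$.

The root $u^{1/p}$ is a meromorphic function on $\HH$ which transforms by a character of $\Gamma$ of order $p$.
Put $\mathcal N=\mathcal L^{k/2}(-E)$. For every section $\phi$ of $\mathcal N$, the divisor of $u^{1/p}\phi$ is at least $\frac1p\sum a_jP_j$. Therefore
$$
u^{1/p}\phi\in S_k(\Gamma[p]).
$$

\emph{Step 3: the forms.}
Extend $\mathcal N$ to the model using the closure of $E$. As $k\geq4$ and $t\geq3$,
$$
\deg\mathcal N\geq2(2g-2+t)-(t-1)\geq4g.
$$
For $0\leq i\leq2g$ the bundle $\mathcal N(-iP)$ thus has degree at least $2g$.
On the special fibre it has no base point and no $H^1$, so its sections there lift to $\OO$.
Hence it has a section $\phi_i$ which generates it along $P$.

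We have $\psi_i:=\phi_i/\phi_0\in x^i\OO[[x]]^\times$, and we rescale so that the leading coefficient is $1$. Then $\psi_i/q^i\in\mathcal B$, and so
\begin{equation}\label{eq-psi}
|\psi_i-q^i|_r\leq r^{i+1}/\rho<r^i\qquad(r<\rho).
\end{equation}
The section $u\phi_0^p$ generates $\mathcal L^{pk/2}(-aP)$ along $P$, so
$$
u\phi_0^p=x^aU(x)\left(\frac{dx}x\right)^{pk/2},\qquad U\in\OO[[x]]^\times.
$$
Here $x^aU/u$ is the $p$-th power of a function with non-zero reduction. Hence $d\log(x^aU)$ reduces to $d\bar u/\bar u$.

\emph{Step 4: the estimate.}
Write $u^{1/p}\phi_0=Cq^{a/p}F$ with $F_0=1$. Then $F^p$ is a constant multiple of $(x/q)^aU(x)Y^{pk/2}\in\mathcal B^\times$. So $B=\theta F/F$ satisfies
$$
pB=\theta\log(x^aU)-a+\frac{pk}2\,\theta\log Y\in\mathcal B .
$$
By Step 2, the coefficient of $q^\nu$ in this series is a unit. Thus $|B_\nu|=p$, and $|B_j|\leq p\rho^{-j}$ for all $j$.

Take $r=p^{-1/\nu}$. By \eqref{eq-plarge} we have $r<\rho$, so $B\in R_r$. We have $|B_\nu|r^\nu=1$, while for $j>\nu$,
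$$
|B_j|r^j\leq p\,(r/\rho)^{\nu+1}=p^{-\frac1\nu+\frac{3(\nu+1)}{p-1}}<1.
$$
So Lemma~\ref{lem-window} applies with $s=1$ and some $d\leq\nu\leq2g+1$, and \eqref{eq-psi} supplies the series $\psi_i$.
For every $l\geq0$, one of the cusp forms $u^{1/p}\phi_i=Cq^{a/p}\psi_iF$ has a non-zero coefficient at $q^{a/p+l}$, as required.

For the last assertion, a lattice with a cusp has a subgroup of finite index without elliptic elements.
If this subgroup has genus $0$, it has at least three cusps. Otherwise we pass to an unramified cover of degree $3$ of its compact curve.
The normal core $\Gamma$ of the resulting group satisfies the hypotheses, and $\Gamma[p]$ is characteristic and of finite index in $\Gamma$.
\end{proof}

In the last proof we apply Lemma~\ref{lem-window} to a series in a Hauptmodul.

\begin{proof}[Proof of Theorem~\ref{thm-hecke}]
Let $x$ be the Hauptmodul of $G_n$ with values $0,1,\infty$ at the cusp and at the elliptic points of orders $2$ and $n$.
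Put $a=\frac14-\frac1{2n}$ and $b=\frac14+\frac1{2n}$.
Schwarz's description of the uniformization (see \cite{DGMS}) gives, for a constant $C\neq0$,
$$
q=Cx\exp(\xi),\qquad \xi=y^*/y,\qquad Y:=\theta x/x=y^2\sqrt{1-x},
$$
where
$$
y=\sum_{j\geq0}\frac{(a)_j(b)_j}{j!^2}x^j,\qquad
y^*=\sum_{j\geq1}y_jx^j\sum_{i=0}^{j-1}\left(\frac1{a+i}+\frac1{b+i}-\frac2{1+i}\right).
$$
The form $Y$ has a simple zero at the points of order $2$ and a simple pole at the points of order $n$. Hence
$$
f_i=x^i(1-x)^{-\lfloor k/4\rfloor}Y^{k/2}\in S_k(G_n)\qquad\text{for }1\leq i\leq\left\lfloor \frac k4\right\rfloor-\frac k{2n}.
$$
Changing variables in $a_m(f_i)=\operatorname{Res}f_i\,q^{-m}\,dq/q$ shows that $C^ma_m(f_i)$ is the coefficient of $x^{m-i}$ in
$$
F=(1-x)^{-\lfloor k/4\rfloor}\,Y^{k/2-1}\exp(-m\xi).
$$

Let $p$ be as in the theorem, and suppose that $p\nmid m$.
Since $y_j=\binom{-a}j\binom{-b}j\in\ZZ_p$ and $x\xi'=Y^{-1}-1$, we have $F'/F\in\ZZ_p[[x]]$.
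We claim that $|F_p|=p$.

Let $up\equiv1\pmod{4n}$, and let $a',b'$ be the fractional parts of $ua,ub$.
Then $pa'$ is the only multiple of $p$ among $a,a+1,\dots,a+p-1$, and likewise for $b$.
Thus $y_p\in a'b'(1+p\ZZ_p)$. The coefficients of $y^*$ below $x^p$ lie in $\ZZ_p$, so
$$
p\xi_p\equiv py^*_p\equiv a'+b'-2a'b'\pmod p,\qquad \xi_1=a+b-2ab .
$$
Let $s\equiv\pm u\pmod n$ with $0<s<n/2$. A direct calculation gives
$$
(1-2a')(1-2b')=\frac14-\frac{s^2}{n^2},\qquad (1-2a)(1-2b)=\frac14-\frac1{n^2}.
$$
Modulo $\ZZ_p$, the coefficient $F_p$ equals $-m\xi_p+(-m\xi_1)^p/p!$. By the theorems of Fermat and Wilson,
$$
pF_p\equiv-m(p\xi_p-\xi_1)\equiv-m\,\frac{s^2-1}{2n^2}\pmod p .
$$
This is non-zero, since $1<s<p-1$. The claim follows.

We now have $x^pF^{(p)}/(p!\,F)\in p^{-1}x^p\ZZ_p[[x]]$, with leading coefficient of absolute value $p$.
So Lemma~\ref{lem-window} applies with $r=p^{-1/p}$, $d=p$ and $\psi_i=x^i$.
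It shows that one of $a_m(f_1),\dots,a_m(f_p)$ is non-zero, and therefore $P_{k,m,G_n}\not\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADE} N. Andersen, E. Donahey and D. Ellingford, \emph{Explicit nonvanishing of Poincar\'e series}, arXiv:2612.25054.

\bibitem{Bos} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem{CK} N. Carmichael and N. Kimmel, \emph{Non-vanishing of Poincar\'e series on average}, arXiv:2508.17242.

\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, in Number Theory (New York, 1983--84), Lecture Notes in Math. 1135, Springer, 1985, 52--100.

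\bibitem{DGMS} C. F. Doran, T. Gannon, H. Movasati and K. M. Shokri, \emph{Automorphic forms for triangle groups}, Commun. Number Theory Phys. \textbf{7} (2013), 689--737.

\bibitem{DGS} B. Dwork, G. Gerotto and F. J. Sullivan, \emph{An Introduction to $G$-Functions}, Ann. of Math. Stud. 133, Princeton Univ. Press, 1994.

\bibitem{HN} B. Heim and M. Neuhauser, \emph{On the non-vanishing of the D'Arcais polynomials}, arXiv:2509.06123.

\bibitem{Iwa} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{Kim} N. Kimmel, \emph{Vanishing of Poincar\'e series for congruence subgroups}, Hardy--Ramanujan J. \textbf{47} (2024), 35--43.

\bibitem{KL} C. A. Kurth and L. Long, \emph{On modular forms for some noncongruence subgroups of $\SL(\ZZ)$}, J. Number Theory \textbf{128} (2008), 1989--2009.

\bibitem{Lehmer} D. H. Lehmer, \emph{The vanishing of Ramanujan's function $\tau(n)$}, Duke Math. J. \textbf{14} (1947), 429--433.

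\bibitem{Lehner} J. Lehner, \emph{On the non-vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. (2) \textbf{23} (1980), 225--228.

\bibitem{Moo} C. C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES \textbf{35} (1968), 5--70.

\bibitem{MS} H. Movasati and K. M. Shokri, \emph{Automorphic forms for triangle groups: integrality properties}, arXiv:1407.3515.

\bibitem{Moz} C. J. Mozzochi, \emph{On the non-vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. (2) \textbf{32} (1989), 131--137.

\bibitem{Poi} H. Poincar\'e, \emph{M\'emoire sur les fonctions fuchsiennes}, Acta Math. \textbf{1} (1882), 193--294.

\bibitem{PR} G. Prasad and A. S. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES \textbf{84} (1996), 91--187.

\bibitem{Ran} R. A. Rankin, \emph{The vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. (2) \textbf{23} (1980), 151--161.

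\bibitem{Shi} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
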